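# A moving puncture gauge adapted to arbitrarily small black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

The gauges used for small mass ratio binaries adapt the shift damping $\eta$ to each black hole, and have been justified by experiment. We show that no positive $\eta$ removes the stretching of the grid. In a stationary spherical state it inflates the coordinate horizon, and for the Gaussian of Rosato, Healy and Lousto the relative inflation stays bounded away from zero as the mass ratio decreases. We remove the cause by damping the shift toward a covariant vector built from the gradient of the lapse. The isotropic 1+log trumpet is then exactly stationary for every $\eta$. We prove that, for an explicit $\eta$, this grid is nonlinearly asymptotically stable, without symmetry and with constants that do not degenerate as the mass of the hole tends to zero. The proofs concern the spatial coordinates around one nonspinning hole whose slicing has settled. No simulations are reported.

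## I. INTRODUCTION

Since 2005, binary black holes have been evolved routinely with moving punctures [1,2], using 1+log slicing and a Gamma-driver shift [3]. Small mass ratios $q=m_1/m_2$ remain difficult, partly because the damping parameter $\eta$ of the shift has dimension of inverse mass. The coordinate size of a horizon depends on $\eta$, and it drifts more when $\eta$ is larger [4].

This led to position dependent choices of $\eta$ [5–7]. Rosato, Healy and Lousto [8] combined a sum of Gaussians, $\eta_G$, with approximations to the late time lapse and shift, and tested the result down to $q=1/128$. The same damping was later used for head-on collisions at $q=1/1024$ [9]. Etienne [10] reduced the initial gauge pulse by modifying the lapse equation. Black et al. [11] recently found that localized damping triggered spurious refinement in their code. They also report that their coordinate horizon radii do not scale with the masses. In all of these gauges, the control of the grid is established by running particular binaries.

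In this paper we change the vector toward which the shift is damped, and prove that the resulting gauge controls the grid around a hole of any mass. Damping toward a prescribed shift is not new. It occurs through the integration constant of the second order driver [3], and through source terms in hyperboloidal evolutions [12]. Lapse gradients also appear in other shift conditions [13]. Our target differs in that it equals the Killing shift in *every* spatial coordinate system, and this makes the stability proof possible. The stationary trumpet was found in [14,15], and its undamped Gamma-driver coordinates were studied in [16]. We know of no earlier nonlinear stability theorem for a Gamma-driver on a black hole.

In Section II we construct the gauge and derive an exact equation for the grid. Section III A compares the stationary states of the old and new drivers. Sections III B and III C treat linear and nonlinear evolutions. We conclude in Section IV with the scope of the results. Two estimates are proved in the appendices.

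## II. ANALYTIC TECHNIQUES

We use $G=c=1$. The mass of the hole under study is $m$. The total mass $M\ge m$ sets the damping far from the hole. The gauge of [8,9] is

$$
(\partial_t-\beta^i\partial_i)\alpha=-2\alpha K,\qquad
\partial_t\beta^i=\mu\tilde\Gamma^i-\eta\beta^i,\qquad \mu=\tfrac34 . \tag{1}
$$

Around one hole, the damping tested in [8] is $\eta_G=1/M+e^{-r^2/4m^2}/m$.

### A. The Initial Gauge

#### 1. Initial Lapse

We take the following facts from [14,15]. Let $R$ be the areal radius and $s=m/R$. The stationary 1+log lapse satisfies

$$
\alpha^2=1-2s+Ce^{\alpha}s^4,\qquad C=\frac{(3+\sqrt{10})^3e^{3-\sqrt{10}}}{128}\approx1.55431 . \tag{2}
$$

The trumpet is the branch $s(\alpha)$ that decreases from $s(0)\approx1/1.3124$ to $s(1)=0$. It crosses a saddle point of (2) at $\alpha_c=\sqrt{10}-3$, with finite nonzero slope.

This branch is analytic on $[0,1]$, with $s'<0$. Indeed, a vanishing partial derivative of (2) forces either $e^\alpha(1-\alpha^2)^3$ or $e^\alpha(1+2\alpha-\alpha^2)^4/\alpha$ to equal its value at $\alpha_c$, and each has a strict global extremum there.

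Let $y^a$ be isotropic coordinates and $\rho=|y|$. Then $d\ln R/d\ln\rho=\alpha$ and $\rho/R\to1$ at infinity, so $\rho\le R$. Near the puncture $\alpha\propto\rho^{1/\gamma}$, with $1/\gamma\approx1.091$. The Killing shift has norm $\sqrt C e^{\alpha/2}s^2$ and components

$$
B^a=b\,y^a,\qquad b=\sqrt C\,e^{\alpha/2}s^3/m . \tag{3}
$$

We use this slice and this lapse as initial values.

#### 2. Initial Shift

We define

$$
V^i=m\,g(\alpha)\,\gamma^{ij}\partial_j\ln\alpha,\qquad g(\alpha)=-\sqrt C\,e^{\alpha/2}s'(\alpha). \tag{4}
$$

The function $g$ is universal, smooth and positive, with $g(0)\approx0.870$ and $g(1)=\sqrt{Ce}\approx2.055$.

On the trumpet, proper distance satisfies $dl=dR/\alpha$. Therefore $|D\ln\alpha|=d\alpha/dR=-s^2/(ms')$, where $D$ is the spatial covariant derivative. So $V$ points outward and has norm $\sqrt Ce^{\alpha/2}s^2$, which means that

$$
V=B\quad\text{as vector fields on the trumpet.} \tag{5}
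$$

This holds however the spatial coordinates are distorted. Our initial shift is $\beta^i=V^i$.

#### 3. Two black holes

For a binary before merger, we propose to replace $m$ in (4) by

$$
\hat m=\frac{m_1r_2^2+m_2r_1^2}{r_1^2+r_2^2},
$$

where $r_1,r_2$ are the distances to the punctures. At $r_1=km_1$, this differs from $m_1$ by a relative amount at most $qk^2(m_2/r_2)^2$. The proofs below concern one hole, for which $\hat m=m$.

### B. Shift damping parameter $\eta$

We keep the lapse equation in (1) and replace the shift equation by

$$
\boxed{\;\partial_t\beta^i=\mu\tilde\Gamma^i-\eta\,(\beta^i-V^i).\;} \tag{6}
$$

No evolved variable is added. The only derivative in $V$ is that of the lapse, and the BSSNOK equations for $(\alpha,K)$ close at the principal level. The new term is therefore block triangular and changes no characteristic speed.

We consider two damping profiles,

$$
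\eta_\alpha=\sqrt{\frac{\eta_0^2}{M^2}+\eta_1^2|D\alpha|^2},\qquad
\eta_P=\frac{\eta_0}{M}+\sum_{n=1,2}\frac{m_n}{r_n^2+m_n^2}, \tag{7}
$$

with constants $\eta_0>0$ and $\eta_1\ge2$. The first needs neither the positions nor the individual masses of the holes. The second is of the type proposed in [5,6].

### C. The equation for the grid

The lapse equation in (1) does not depend on the shift. Data with the trumpet slice and lapse therefore keep the trumpet foliation. The evolution is then determined by the grid coordinates $x^i=X^i(t,y)$. This is a pure gauge system in the sense of [13].

Write $\nabla$ for derivatives in $y$, and set $P=\nabla X$ and $J=\det P$. The normal derivative is $\partial_t|_y-B\cdot\nabla=\partial_t|_x-\beta^i\partial_i$. Applying it to $x^i$ and using (5) gives

$$
\beta=B\cdot\nabla X-X_t,\qquad \beta-V=-X_t . \tag{8}
$$

Also, $\partial_t|_x=\partial_t+U\cdot\nabla$ with $U=-P^{-1}X_t$.

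The conformal metric has unit determinant in $x$, so it equals $J^{2/3}\delta_{ab}$ in $y$. Since $\tilde\Gamma^i=-\Delta_{\tilde\gamma}x^i$, Eq. (6) becomes

$$
(\partial_t+U\cdot\nabla)(X_t-B\cdot\nabla X)+\eta X_t
=\mu J^{-2/3}\left(\Delta X+\tfrac13\nabla\ln J\cdot\nabla X\right). \tag{9}
$$

This equation is exact. The standard driver (1) gives the same equation with an additional force $\eta\,B\cdot\nabla X$ on the right.

We will use the weights

$$
w=\frac{m}{(\rho+m)^2},\qquad \sigma=\frac1M+w .
$$

Throughout, $\lesssim$ denotes an inequality whose constant depends at most on $\eta_0$ and $\eta_1$, and **never on $m/M$**.

The radius $R$ is comparable to $\rho+m$, and $\alpha\lesssim\rho/(\rho+m)$. Both $b$ and $|D\alpha|=-\alpha s^2/(ms')$ have the form $s^nf(\alpha)/m$ with $f$ smooth. Because $\rho\,ds/d\rho=-\alpha s$, applying $\rho\,d/d\rho$ one or more times to such an expression gives $O(\alpha s^n/m)$. Hence

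$$
|B|\lesssim1,\qquad |\nabla B|+|\eta_\alpha-\eta_0/M|\lesssim w,\qquad
|\nabla^2B|+|\nabla\eta_\alpha|\lesssim\frac{w}{\rho+m}. \tag{10}
$$

For fixed $m$, the next derivatives are $O(\rho^{1/\gamma-2})$ at the puncture. Thus $B\in C^2\cap H^3_{\rm loc}$ and $\eta_\alpha\in C^1\cap H^2_{\rm loc}$.

## III. RESULTS

### A. Results for stationary grids

A stationary spherical grid is a map $X=r(\rho)\,y/\rho$, where $r\in C^2(0,\infty)$, $r>0$, $r'>0$ and $r/\rho\to1$ at infinity. A subscript $H$ denotes the horizon $R=2m$.

**Result 1.** *Let $\eta\ge0$ be continuous.*

*(a) For the driver (6), $r=\rho$ is a stationary spherical grid, and it is the only one.*

*(b) For the standard driver (1), there is a universal $c>0$ such that every stationary spherical grid has the following properties.*

1. *If $\eta>0$ somewhere outside the horizon, then $r_H>\rho_H$.*
2. *If $\eta\ge\eta_*/m$ for $r\le3m$, then $\ln(r_H/\rho_H)\ge c\min(1,\eta_*)$.*
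3. *If $\eta\ge\eta_\infty>0$ and $\eta\to\eta_\infty$ at infinity, then*

$$
r_H\ge c\,\eta_\infty m^2,\qquad
\tilde\gamma_{rr}-1\sim\frac{2\sqrt{Ce}}{3}\,\frac{\eta_\infty m^2}{r}\quad(r\to\infty).
$$

Item 2 applies to $\eta_G$ with $\eta_*=e^{-9/4}$, for every $m/M$.

*Proof.* Put $z=\ln(\rho/m)$ and $\nu=d\ln r/dz>0$. Then $J=\nu r^3/\rho^3$ and $\tilde\gamma_{rr}=\nu^{-4/3}$. The right side of (9) is radial, with component

$$
r^{-1}\nu^{-2/3}\left[\nu_z+\tfrac32(\nu^2-1)\right].
$$

The stationary equation of the standard driver is therefore

$$
\nu_z+\tfrac32(\nu^2-1)=-\eta\,b\,r^2\nu^{5/3}. \tag{11}
$$

For the driver (6), the right side is zero.

In both cases, a solution with $\nu>1$ somewhere blows up at a finite smaller value of $z$. So $\nu\le1$, and hence $r\ge\rho$. When the right side vanishes, a solution with $\nu<1$ somewhere is a hyperbolic tangent, which reaches zero at finite $z$. This proves (a).

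For (b), set $u=1-\nu\ge0$ and $\Lambda=\ln(r_H/\rho_H)=\int_{z_H}^\infty u\,dz$. Equation (11) gives

$$
u_z+\tfrac32(1+\nu)u=\eta br^2\nu^{5/3},\qquad
(\rho^3u)_z\ge\eta b\rho^5\nu^{5/3}\ge0 . \tag{12}
$$

Item 1 follows at once, and so does $\Lambda\ge u_H/3$.

For item 2, suppose $\Lambda\le1/48$. On $\rho_H/2\le\rho\le\rho_H$ we then have $u\le8u_H\le1/2$ and $r<3m$. Integrating the inequality in (12) over this interval gives $u_H\gtrsim\eta_*$, as required.

For item 3, the source in (12) is $O(1/\rho)$, so $u\to0$. Then

$$
(\rho u)_z+(2+o(1))\rho u=\sqrt{Ce}\,\eta_\infty m^2+o(1),
$$

which gives the asymptotic formula.

It remains to bound $r_H$. From (3),

$$
p:=-\frac{d\ln b}{d\ln\rho}=3\alpha-\tfrac12\alpha R\frac{d\alpha}{dR}\le3\alpha , \tag{13}
$$

so $\rho^3b$ increases. Let $\kappa=\eta_\infty\rho_H^3b_H$, which is a universal multiple of $\eta_\infty m^2$. If $\kappa\le\rho_H$ there is nothing to prove.

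Otherwise, (11) gives $(\kappa/\rho)\nu^{5/3}\le\frac32-\nu_z$ on $\rho_H\le\rho\le\kappa$. Multiply by $(\rho/\kappa)^{1/2}$ and integrate by parts on this interval, using $0<\nu\le1$. The result is $\int(\kappa/\rho)^{1/2}\nu^{5/3}dz\le4$. Hölder's inequality now yields

$$
\ln\frac{r(\kappa)}{r_H}=\int\nu\,dz\le4^{3/5}(4/3)^{2/5}<3 .
$$

Thus $r_H\ge e^{-3}\kappa$. ∎

With the standard driver, isotropic trumpet data are therefore never a stationary state when $\eta>0$, however accurately the lapse and shift are approximated. With (6), the initial values of Section II A are the exact late time values for every $\eta$.

### B. Results for linear perturbations

Let $X=y+\xi$ and $\Delta_L=\Delta+\frac13\nabla\operatorname{div}$. The linearization of (9) is

$$
\xi_{tt}-B\cdot\nabla\xi_t+(\eta+\nabla B)\xi_t=\mu\Delta_L\xi . \tag{14}
$$

Perturbations of $\eta$ do not appear, because they multiply $\beta-V=0$. In (1), by contrast, noise in $\eta$ enters the shift at first order.

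Every term of (14) that involves the hole contains $\xi_t$. Multiplying by $\xi_t$ therefore gives an exact energy law,

$$
\frac{d}{dt}\,\frac12\int\left(|\xi_t|^2+\mu|\nabla\xi|^2+\frac\mu3(\operatorname{div}\xi)^2\right)
=-\int\xi_t\cdot(\eta+\mathsf N)\xi_t , \tag{15}
$$

where $\mathsf N=\frac12\operatorname{div}B+\nabla B$ is a symmetric matrix.

**Result 2.** *The energy in (15) is nonincreasing for all perturbations if and only if $\eta+\mathsf N\ge0$ everywhere. Both profiles (7) satisfy this condition for every $m/M$. Moreover,*

$$
\eta_\alpha+\mathsf N\gtrsim\sigma . \tag{16}
$$

*Proof.* The first statement follows from (15), since the initial value of $\xi_t$ is arbitrary.

The eigenvalues of $\mathsf N$ are $b(5-3p)/2$ in the radial direction and $b(5-p)/2$ in the tangential ones. By (13), $\mathsf N\ge b(5-9\alpha)/2$.

At $s=2/5$, inserting $\alpha\le1$ on the right of (2) gives $\alpha<0.56$. Inserting this bound again gives $\alpha<0.52$. Hence

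$$
\mathsf N\ge0.16\,b\qquad(s\ge2/5).
$$

For $s\le2/5$ we have $Ce\,s^2<1$, so (2) gives $\alpha\le1-s$. Since $s(4-9s)\le4/9$,

$$
-\mathsf N\le\frac{\sqrt{Ce}}{2m}\,s^3(4-9s)\le0.457\,\frac{s^2}{m}.
$$

In the same region, differentiating (2) and using $\rho\le R$ give, respectively,

$$
|D\alpha|=\alpha\frac{d\alpha}{dR}\ge\frac{s^2}{m}(1-2Ce\,s^3)\ge0.459\,\frac{s^2}{m},
\qquad \frac{m}{\rho^2+m^2}\ge0.86\,\frac{s^2}{m}.
$$

So both profiles satisfy the condition. Finally, $\eta_\alpha\ge0.6\,\eta_0/M+1.6\,|D\alpha|$ by the Cauchy–Schwarz inequality, and (16) follows. ∎

### C. Nonlinear grid distortion versus mass ratio

We now set $M=1$ and $\eta=\eta_\alpha$. Since $\eta_\alpha$ is a scalar of the slicing, it is a time independent function of $y$.

Write $\xi_k=\partial_t^k\xi$ and $\partial=(\partial_t,\nabla)$. Let $\|\cdot\|_p$ be the norm of $L^p(\mathbb R^3)$, and $\|\cdot\|_{3,1}$ that of the Lorentz space $L^{3,1}$. Define

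$$
E=\sum_{k=0}^3\|\partial\xi_k\|_2^2,\qquad
\mathcal D=\sum_{k=0}^3\|\sigma^{1/2}\partial\xi_k\|_2^2\ \ge E,
$$

$$
Q=E^{1/2}+\sum_{k=0}^2\|\nabla^2\xi_k\|_2+\sum_{k=0}^1\|\nabla^2\xi_k\|_{3,1}+\|\sigma^{-1}\nabla^2\xi\|_\infty .
$$

The size of the data is $\varepsilon=\|\xi(0)\|_2+Q(0)$, where the higher time derivatives are computed from (9). By (10) and the regularity noted after it, $\varepsilon$ is a continuous function of small data $(\xi,\xi_t)\in H^4\times H^3$.

For small data supported in $\rho\ge M$, the coefficients of (9) are uniformly smooth on the support, and so $\varepsilon\lesssim\|\xi\|_{H^4}+\|\xi_t\|_{H^3}$. A fixed disturbance on the scale of the large hole thus has a size that stays bounded as $m\to0$.

**Result 3.** *There are constants $\varepsilon_0,K_0>0$, depending only on $\eta_0$ and $\eta_1$, with the following property. For every $0<m\le M$ and all data in $H^4\times H^3$ with $\varepsilon\le\varepsilon_0$, Eq. (9) has a solution for all $t\ge0$. It is unique among solutions whose first derivatives are Lipschitz and square integrable in space, locally uniformly in time. The distortion $\Theta(t)=\|\partial\xi(t)\|_\infty$ satisfies*

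$$
\Theta(t)\le K_0\varepsilon,\qquad \int_0^\infty\Theta^2\,dt\le K_0^2\varepsilon^2,\qquad \lim_{t\to\infty}\Theta(t)=0 . \tag{17}
$$

*In particular, $X(t,\cdot)$ remains a diffeomorphism, and*

$$
\sup|\tilde\gamma_{ij}-\delta_{ij}|+\sup|\beta^i-V^i|+\sup\left|\frac{r_H}{\rho_H}-1\right|\lesssim\Theta(t), \tag{18}
$$

*where $r_H$ is the coordinate distance from the puncture to any point of the horizon.*

The displacement need not be small compared with $m$, so the puncture may move through the grid by many horizon radii.

The proof follows Matsumura's energy method for damped waves [17]. The difficulty here is that $\nabla B$ and $\eta$ are of size $1/m$, so that commuting with spatial derivatives would lose powers of $m$. We commute only with $\partial_t$ at fixed $y$, and recover the spatial derivatives from elliptic estimates that are uniform in $m$.

*Proof.* **Step 1: structure of the equation.** Expanding (9) gives $\mathcal L\xi=0$, where

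$$
\mathcal LZ=Z_{tt}-(B-U)\cdot\nabla Z_t+\left(\eta+P\,\nabla B\,P^{-1}\right)Z_t-\mathsf A^{ab}\nabla_a\nabla_bZ, \tag{19}
$$

$$
(\mathsf A^{ab})^i{}_j=\left(\mu J^{-2/3}\delta^{ab}+U^{(a}B^{b)}\right)\delta^i_j+\frac\mu3J^{-2/3}P^i{}_a(P^{-1})^b{}_j .
$$

Let $\mathsf S=P^{-T}P^{-1}$. The last term of $(\mathsf{SA}^{ab})_{ij}$ is proportional to $(P^{-1})^a{}_i(P^{-1})^b{}_j$, so $(\mathsf{SA}^{ab})^T=\mathsf{SA}^{ba}$. At $\xi=0$ we have $\mathsf A_0^{ab}\nabla_a\nabla_b=\mu\Delta_L$. For small $\partial\xi$, the form $\nabla_aZ\cdot\mathsf{SA}^{ab}\nabla_bZ$ is comparable to $|\nabla Z|^2$. Hence the first order system for $(\xi_t,\nabla\xi)$ is symmetric hyperbolic.

Until Step 6 we assume that the data are smooth and compactly supported. We also mollify $B$ and $\eta$ near the puncture, preserving (10) and (16). A solution then exists locally in every Sobolev space, and it continues as long as $\partial\xi$ stays small and $\nabla\partial\xi$ stays bounded [18].

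Suppose that $Q\le\delta$ on $[0,T]$, where $\delta$ is small and independent of $m$.

**Step 2: commutators.** We use Hardy's inequality $\|f/\rho\|_2\le2\|\nabla f\|_2$, the bound $w\le1/\rho$, and the standard inequalities

$$
\|f\|_3\lesssim\|f\|_{3,1}\lesssim\|f\|_2^{1/2}\|f\|_6^{1/2},\qquad \|f\|_\infty\lesssim\|\nabla f\|_{3,1}. \tag{20}
$$

In particular, $H^1\subset L^{3,1}$. By scaling, $\|w\|_{3,1}$ is a constant independent of $m$.

Put $Y_k=|\nabla\partial\xi_k|+w|\xi_{k+1}|$. The definition of $Q$ gives

$$
\begin{gathered}
\|\partial\xi\|_\infty+\|\partial\xi_1\|_\infty+\|\partial\xi_1\|_6+\|\partial\xi_2\|_6\lesssim Q,\\
Y_0\lesssim Q\sigma,\qquad \|Y_k\|_{3,1}\lesssim Q\ \ (k\le1),\qquad \|Y_k\|_2\lesssim Q\ \ (k\le2).
\end{gathered} \tag{21}
$$

The first derivatives of $U$, $\mathsf S$ and $\mathsf A$ are therefore $O(Q\sigma)$. Their spatial gradients are $O(Y_0)$, and so are $O(Q)$ in $L^{3,1}$.

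Since $B$ and $\eta$ do not depend on time, $\mathcal L\xi_k=F_k$, with $F_0=0$ and

$$
|F_k|\lesssim\sum_{1\le i\le j\le k}|\partial\xi_i|\,Y_{k-j}\qquad(k\le3).
$$

Here any further factors $\partial\xi_1$ have been bounded by a constant.

We estimate the terms with $i=1$ by placing $\partial\xi_1$ in $L^\infty$. Those with $i=2$ are estimated in $L^6\times L^3$. For $i=3$ we use $Y_0\lesssim Q\sigma$. This gives

$$
\|F_1\|_{3,1}+\|F_1\|_2+\|F_2\|_2\lesssim Q^2,\qquad
\|\sigma^{-1/2}F_3\|_2\lesssim Q^2+Q\mathcal D^{1/2}. \tag{22}
$$

Appendix A deduces from (21) and (22) that $Q\lesssim E^{1/2}+Q^2$. For small $\delta$ we conclude that

$$
Q\lesssim E^{1/2},\qquad \|\sigma^{-1/2}F_k\|_2\lesssim\delta\,\mathcal D^{1/2}\quad(k\le3). \tag{23}
$$

In the next three steps, $Z=\xi_k$ with $0\le k\le3$, and

$$
\mathcal K=\varepsilon^2+\delta\int_0^T\mathcal D\,dt .
$$

**Step 3: time derivatives.** Multiply $\mathcal LZ=F_k$ by $\mathsf SZ_t$ and integrate by parts. The leading terms are those of (15). By (21), each remaining coefficient is $O(\delta\sigma)$. Thus

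$$
\frac{d}{dt}\,\frac12\int\left(Z_t\cdot\mathsf SZ_t+\nabla_aZ\cdot\mathsf{SA}^{ab}\nabla_bZ\right)+\int Z_t\cdot(\eta+\mathsf N)Z_t\lesssim\delta\,\mathcal D .
$$

Using (16) and summing over $k$, we obtain

$$
\sup_{[0,T]}E+\sum_k\int_0^T\!\!\int\sigma|\xi_{k+1}|^2\lesssim\mathcal K . \tag{24}
$$

**Step 4: spatial derivatives on the scale $M$.** Now multiply $\mathcal LZ=F_k$ by $Z$. Integrate by parts once in the terms containing $\nabla Z_t$ and $\nabla^2Z$. Hardy's inequality controls $\|\,|\nabla B|\,Z\|_2$, and

$$
\big\|(|\nabla U|+|\nabla\mathsf A|)Z\big\|_2\lesssim\delta\|Z\|_6\lesssim\delta\|\nabla Z\|_2 .
$$

The source $F_k$ is present only for $k\ge1$, and then $\|\sigma^{1/2}Z\|_2^2\le\mathcal D$. Therefore

$$
\frac{d}{dt}\int\left(Z\cdot Z_t+\frac\eta2|Z|^2\right)+\mu\|\nabla Z\|_2^2
\lesssim\|Z_t\|_2^2+\|Z_t\|_2\|\nabla Z\|_2+\delta\,\mathcal D .
$$

At $t=0$ the integral on the left is $O(\varepsilon^2)$, by Hardy's inequality. At $t=T$ it is at least $-\|Z_t\|_2^2/(2\eta_0)$, because $\eta\ge\eta_0$. Together with (24), this gives

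$$
\int_0^T\|\nabla Z\|_2^2\,dt\lesssim\mathcal K . \tag{25}
$$

**Step 5: spatial derivatives on the scale $m$.** Rewrite $\mathcal LZ=F_k$ as

$$
Z_{tt}-\mu\Delta_LZ=\nabla_aH^a+G,\qquad H^a=(B-U)^aZ_t+(\mathsf A^{ab}-\mathsf A_0^{ab})\nabla_bZ . \tag{26}
$$

By (10) and (21),

$$
|H|\lesssim|Z_t|+\delta|\nabla Z|,\qquad |G|\lesssim\sigma|Z_t|+\delta\sigma|\nabla Z|+|F_k| .
$$

Appendix B shows that (26) implies

$$
\int_0^T\!\!\int w|\nabla Z|^2\lesssim\sup_{[0,T]}\|\partial Z\|_2^2+\int_0^T\!\!\int\left(|\nabla Z|^2+w|Z_t|^2+w|H|^2+\frac{|G|^2}{\sigma}\right). \tag{27}
$$

By (23)–(25), the right side is $O(\mathcal K)$.

**Step 6: conclusion.** Adding (24), (25) and (27) gives $\sup E+\int_0^T\mathcal D\,dt\lesssim\mathcal K$. Fix $\delta$ small enough to absorb the last term of $\mathcal K$. With (23), we find

$$
\sup_{[0,T]}Q^2+\int_0^TQ^2\,dt\lesssim\varepsilon^2 . \tag{28}
$$

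If $\varepsilon_0$ is small, this improves $Q\le\delta$ to $Q\le\delta/2$. Since $Q$ is continuous in time and $\|\nabla\partial\xi\|_\infty\lesssim Q/m$, the solution is global and (28) holds for all $T$. By (21), we have $\Theta\lesssim Q$, and $\Theta$ is Lipschitz in time with constant $O(\varepsilon)$.

We now remove the smoothing. Approximate the data in $H^4\times H^3$. Near the puncture, approximate $B$ in $C^2\cap H^3$ and $\eta$ in $C^1\cap H^2$. The values of $\varepsilon$ then converge.

For fixed $m$, the functions $\partial\xi$ are uniformly Lipschitz in space and time. A subsequence converges locally uniformly, with second derivatives converging weak-$*$, and the limit solves (9). The bounds on $\Theta$ and the Lipschitz bound pass to the limit. A square integrable Lipschitz function tends to zero, which completes (17). Uniqueness follows from the usual $L^2$ estimate for the difference of two Lipschitz solutions of a symmetric hyperbolic system.

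Finally, (18) follows from $\tilde\gamma_{ij}=J^{2/3}\mathsf S_{ij}$, from (8), and from $|\xi(t,y)-\xi(t,0)|\le\Theta\rho$. ∎

## IV. DISCUSSION AND CONCLUSIONS

The standard Gamma-driver damps the whole shift, including the Killing shift that a black hole needs in order to remain stationary. The resulting force stretches the grid. Adapting $\eta$ to the masses, as in [5–9], changes the amount of stretching, but by Result 1 no positive profile removes it. In particular, the conclusion of Result 3 fails for the standard driver even when $\varepsilon=0$.

The driver (6) damps only the motion of the grid relative to the Killing flow. Its stationary horizon radius is the same multiple of $m$ for every mass and every $\eta$. With $\eta=\eta_\alpha$, small disturbances of the grid decay, and both the allowed amplitude and the bounds (17) are independent of $m/M$. Tests at finitely many mass ratios cannot establish such uniformity.

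The proofs concern the continuum equations for one Schwarzschild hole on its stationary 1+log foliation. The companion enters only through the scale $M$ of the damping and of the disturbance. We have not treated its tidal field, the orbital boost, spin, lapse perturbations, the transition from wormhole to trumpet, or constraint violations. We therefore make no claim about waveform accuracy, and the binary prescription of Section II A 3 remains to be tested. For such a test we suggest the driver (6) with $\eta_\alpha$, $\eta_0=1$ and $\eta_1=2$. It requires only a table of $g(\alpha)$ and lapse derivatives that a BSSNOK code already computes.

## Appendix A: Elliptic estimates uniform in the mass

Let $\lambda=E^{1/2}+Q^2$. We show that $Q\lesssim\lambda$ whenever $Q\le\delta$.

The operator $\nabla^2\Delta_L^{-1}$ is a Calderón–Zygmund operator. It is bounded on $L^p$ for $1<p<\infty$, and on $L^{3,1}$ by interpolation. Since $|\mathsf A-\mathsf A_0|\lesssim\delta$, a Neumann series solves $\mathsf A\nabla^2v=f$, uniquely for $\nabla^2v$, with

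$$
\|\nabla^2v\|\lesssim\|f\|\qquad\text{in }L^{6/5},\ L^2\text{ and }L^{3,1}. \tag{A1}
$$

Differentiating the equation gives

$$
\|\nabla^3v\|_{3,1}\lesssim\|\nabla f\|_{3,1}+\|\nabla\mathsf A\|_{3,1}\|\nabla^2v\|_\infty .
$$

These norms are finite in the smooth setting of Step 1. By (20) and (21) the last term can be absorbed, so

$$
\|\nabla^2v\|_\infty\lesssim\|\nabla f\|_{3,1}. \tag{A2}
$$

*Integral norms.* We have $\mathsf A\nabla^2\xi_k=f_k$, where

$$
f_k=\xi_{k+2}-(B-U)\cdot\nabla\xi_{k+1}+(\eta+P\,\nabla B\,P^{-1})\xi_{k+1}-F_k .
$$

For $k\le2$, Hardy's inequality and (22) give $\|f_k\|_2\lesssim\lambda$. Hence $\|\nabla^2\xi_k\|_2\lesssim\lambda$.

For $k\le1$, it follows that $\xi_{k+2}$, $\nabla\xi_{k+1}$ and $\xi_{k+1}$ are $O(\lambda)$ in $H^1\subset L^{3,1}$. Also $\|w\xi_{k+1}\|_{3,1}\lesssim\|\xi_{k+1}\|_\infty\lesssim\lambda$. Hence $\|\nabla^2\xi_k\|_{3,1}\lesssim\lambda$, and in particular $\|\nabla\xi_1\|_\infty\lesssim\lambda$.

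*Pointwise norm.* Separate from $f_0$ the term $h=(\eta-\eta_0+P\,\nabla B\,P^{-1})\xi_1$. The bounds just proved, together with (10), (21) and $w\le1/(\rho+m)$, give

$$
\|\nabla(f_0-h)\|_{3,1}\lesssim\lambda,\qquad |h|\lesssim\lambda w,\qquad
|\nabla h|\lesssim\lambda\left(w+\frac{w}{\rho+m}\right).
$$

Fix a point $y_0$. If $|y_0|\le m$, then (A2) gives

$$
|\nabla^2\xi(y_0)|\lesssim\lambda(1+1/m)\lesssim\lambda\sigma(y_0).
$$

Otherwise, put $\ell=\min(|y_0|,1)\ge m$. Let $\phi$ be a smooth cutoff equal to 1 for $\rho\le\ell/4$ and to 0 for $\rho\ge\ell/2$, with $|\nabla\phi|\lesssim1/\ell$. Write $\xi=v_1+v_2$, where $\mathsf A\nabla^2v_1=\phi h$.

Since $\|\nabla(f_0-\phi h)\|_{3,1}\lesssim\lambda(1+m/\ell^2)$, Eq. (A2) gives $\|\nabla^2v_2\|_\infty\lesssim\lambda(1+m/\ell^2)$.

By (A1), $\|\nabla^2v_1\|_{6/5}\lesssim\lambda m\ell^{1/2}$. On the ball of radius $\ell/2$ about $y_0$, we have $\mathsf A\nabla^2v_1=0$ and $\ell|\nabla\mathsf A|\lesssim\delta\ell\sigma\lesssim1$. Rescale this ball to unit size and subtract an affine function from $v_1$. Poincaré's inequality and the interior Schauder estimate [19] then give

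$$
|\nabla^2v_1(y_0)|\lesssim\ell^{-5/2}\|\nabla^2v_1\|_{6/5}\lesssim\lambda m/\ell^2 .
$$

As $1+m/\ell^2\lesssim\sigma(y_0)$, we obtain $|\nabla^2\xi|\lesssim\lambda\sigma$ everywhere. Thus $Q\lesssim\lambda$. ∎

## Appendix B: The weighted gradient estimate

We prove (27) by turning (26) into an elliptic equation on $\mathbb R^4$. Let $\chi(t)$ be the indicator function of $[0,T]$, and let $\mathcal E=1-\partial_t^2-\mu\Delta_L$. In the sense of distributions, (26) gives

$$
\begin{aligned}
\mathcal E(\chi\nabla_cZ)={}&\left[\nabla_c\nabla_a(\chi H^a)-2\,\partial_t\nabla_c(\chi Z_t)\right]
+\left[\chi\nabla_cZ+\nabla_c(\chi G/\sigma)\right]\\
&+\left[\nabla_c(\chi wG/\sigma)\right]
+\left[\nabla_c(\chi'Z_t)-\partial_t(\chi'\nabla_cZ)\right].
\end{aligned}
$$

We apply $\mathcal E^{-1}$ and estimate the contribution of each bracket in $L^2(\mathbb R^4,w)$. At frequency $(\tau,k)$, the symbol of $\mathcal E$ is comparable to $1+\tau^2+|k|^2$.

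*First bracket.* The symbol of $\partial\partial\mathcal E^{-1}$ satisfies the Mikhlin conditions to all orders. Such an operator is bounded on $L^2(w)$ for every Muckenhoupt $A_2$ weight [20]. The weight $(\rho+m)^{-2}$ belongs to $A_2(\mathbb R^3)$, and hence to $A_2(\mathbb R^4)$. By scaling, its $A_2$ constant does not depend on $m$. This bracket therefore contributes $\iint w(|H|^2+|Z_t|^2)$.

*Second bracket.* We use $w\le1/\rho$ and Kato's inequality [21],

$$
\int\frac{|f|^2}{\rho}\,d^3y\le\frac\pi2\int|k|\,|\hat f|^2\,d^3k . \tag{B1}
$$

The symbols of $|\nabla|^{1/2}\mathcal E^{-1}$ and $|\nabla|^{3/2}\mathcal E^{-1}$ are bounded. The contribution is thus $\iint(|\nabla Z|^2+|G|^2/\sigma^2)$, which is acceptable because $\sigma\ge1$.

*Third bracket.* Since $w\le m/\rho^2$, Hardy's inequality gives $\int w|f|^2\le4m\|\nabla f\|_2^2$. The contribution is therefore $m\iint w^2|G|^2/\sigma^2$. This is at most $\iint|G|^2/\sigma$, because $mw\le1$ and $w\le\sigma$.

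*Fourth bracket.* Each term has the form $\partial\mathcal E^{-1}[\delta_{t_0}(t)f(y)]$, where $\delta_{t_0}$ is the Dirac mass at $t_0\in\{0,T\}$ and $f$ is a component of $\partial Z(t_0)$. By (B1), its squared norm is bounded by a constant times

$$
\iint\frac{|k|}{\tau^2+|k|^2}\,|\hat f(k)|^2\,d\tau\,d^3k=\pi\|f\|_2^2 .
$$

Adding the four contributions gives (27). ∎
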